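\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cf}{\mathcal{F}}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\ck}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Thresholds for the Evolving Voter Model on Dense Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the evolving voter model on $n$ vertices, a disagreeing edge is resolved by imitation with probability $\beta/n$ and by rewiring otherwise. For the initial graph $G(n,\frac12)$, Basu and Sly proved that the dynamics lasts order $n^2$ steps when $\beta$ is sufficiently small, and order $n^3$ steps when $\beta$ exceeds an unspecified large constant. We locate this transition to within a factor $\sqrt2$. The rewire-to-random model is fast for $\beta\le 3/2$ and slow for $\beta>2$. The rewire-to-same model is fast for $\beta\le4$ and slow for $\beta>4\sqrt2$. The slow phase is deduced from a sharp threshold theorem: for each opinion density we give a variational formula for the exact point above which every dense initial graph, with bounded edge multiplicities and a positive fraction of disagreeing edges, stays active for order $n^3$ steps.
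\end{abstract}

\section{Introduction}

In a coevolving network the states of the agents and the links between them change together, each in response to the other (see \cite{GB08} for a survey). A basic example comes from opinion formation. Two neighbours who disagree may settle the matter by imitation, or they may stop being neighbours. Holme and Newman \cite{HN06} observed numerically that the competition between these two mechanisms produces a phase transition. Durrett et al.\ \cite{D12} studied two versions with two opinions, called rewire-to-random and rewire-to-same. For each they predicted a critical imitation rate, below which the network quickly falls apart into like-minded communities and above which disagreement is long lived.

Basu and Sly \cite{BS17} established the existence of both phases for the initial graph $G(n,\frac12)$ and imitation probability $\beta/n$. Their argument for the fast phase takes $\beta<1/400$. Their argument for the slow phase needs the opinions to mix much faster than the graph changes, so that the graph stays close to an Erd\H{o}s-R\'enyi graph. It therefore applies only to very large $\beta$, and gives no value. They ask whether the transition is sharp.

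Basak, Durrett and Zhang \cite{BDZ15} studied the rewire-to-random model on graphs of mean degree $n^a$, $0<a<1$. Their parameter $\nu$ is the imitation probability multiplied by the mean degree, which for $G(n,\frac12)$ is $\beta/2$. For balanced opinions they proved fast splitting when $\nu\le0.06$. The pair approximation predicts a transition at $\nu=1/2$, whereas their simulations show fast splitting at $\nu=0.8$ and long survival at $\nu=1$. Rigorous results for related dense models, in which edges are deleted or switched on and off instead of rewired, appear in \cite{EHS25,AHR25}.

In this paper we treat the model near its transition, where there is no large or small parameter and the graph does not remain close to an Erd\H{o}s-R\'enyi graph.

\subsection{Main Results}

Write $\tau$ for the absorption time and $N_1(t)$ for the number of vertices with opinion $1$ at time $t$. Let $\tau_*(\eps)$ be the first time at which some opinion has at most $\eps n$ holders. We call the process \emph{fast} if, for some constant $C$, with high probability $\tau\le Cn^2$ and $N_1(\tau)=N_1(0)+o(n)$. We call it \emph{slow} if
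\[
\lim_{c\downarrow0}\liminf_n\P[\tau>cn^3]=1 .
\]

\begin{maintheorem}\label{t:er}
Start from $G(n,\frac12)$ with independent uniform opinions.
\begin{enumerate}
\item[(i)] The rewire-to-random model is fast for $\beta\le3/2$, and the rewire-to-same model is fast for $\beta\le4$.
\item[(ii)] The rewire-to-random model is slow for $\beta>2$, and the rewire-to-same model is slow for $\beta>4\sqrt2$.
\item[(iii)] Let $0<\eps<\frac12$. Then $\tau_*(\eps)\le\tau$ with high probability if $\beta>8/\eps$ in the rewire-to-random model, and if $\beta\ge8$ in the rewire-to-same model.
\end{enumerate}
\end{maintheorem}

For the rewire-to-random model this places the transition in the range $0.75\le\nu\le1$, which matches the simulations quoted above.

The proofs do not use the randomness of the initial graph. Let $\rho>0$ and $0<p<1$. We call a sequence of initial states \emph{$(\rho,p)$-admissible} if its edge multiplicities are bounded by a constant $M$, it has $(\rho+o(1))n^2/2$ edges, the fraction of these that disagree is bounded away from $0$, and $N_1(0)=(p+o(1))n$. Theorem \ref{t:er} holds for every $(\frac12,\frac12)$-admissible sequence.

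For the class of all admissible sequences we find the exact threshold. It is expressed through a number $\nu_c(p)$, which depends on the model and is given by the deterministic variational problem in Definition \ref{d:nuc}.

\begin{maintheorem}\label{t:sharp}
In both models the following hold.
\begin{enumerate}
\item[(i)] If $\beta\rho>\nu_c(p)$, then every $(\rho,p)$-admissible sequence is slow. More precisely, let $I\subset(0,1)$ be a compact interval containing $p$, possibly $I=\{p\}$, on which $\nu_c<\beta\rho$. There is $\delta>0$ such that, with high probability, at least $\delta n^2$ edges disagree at all times up to and including the first time that $N_1/n$ is at distance more than $\delta$ from $I$.
\item[(ii)] If $\beta\rho<\nu_c(p)$, then some $(\rho,p)$-admissible sequence is fast.
\end{enumerate}
\end{maintheorem}

\begin{maintheorem}\label{t:bounds}
In the rewire-to-random model,
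\[
0.88\le\nu_c(\tfrac12)\le1\qquad\text{and}\qquad \nu_c(p)\le\frac{4}{\min(p,1-p)} .
\]
In the rewire-to-same model,
\[
2.6\le\nu_c(\tfrac12)\le2\sqrt2\qquad\text{and}\qquad \nu_c(p)\le4\sqrt{p^2+(1-p)^2}.
\]
\end{maintheorem}

Theorem \ref{t:sharp} is sharp for the class of all admissible initial states. We do not prove that the particular initial state $G(n,\frac12)$ has a single critical point. That question remains open inside the windows left by Theorem \ref{t:er}.

\subsection{Formal Model Definitions}

A state is a loopless multigraph on a set $V$ of $n$ vertices, together with an opinion $\sigma_x\in\{0,1\}$ at each vertex $x$. An edge is \textbf{disagreeing} if its ends have different opinions, and \textbf{agreeing} otherwise. At each step we choose a uniform disagreeing edge and a uniform end $x$ of it, called the \textbf{root}.

\textbf{Relabelling step.} With probability $\beta/n$ the root changes its opinion. We then say that $x$ \emph{flips}.

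\textbf{Rewiring step.} Otherwise the edge is detached from its other end and joined to a \emph{target}. The target is uniform on $V\setminus\{x\}$ in the \textbf{rewire-to-random} model, and uniform on $\{z\ne x:\sigma_z=\sigma_x\}$ in the \textbf{rewire-to-same} model. We say that the edge \emph{moves}, even if it returns to the same position, and that the target \emph{receives} it.

As in \cite{BS17}, the process stops at the first time $\tau$ at which no edge disagrees or, in the rewire-to-same model, some opinion has only one holder. The root has each opinion with probability $\frac12$. Hence, until time $\tau$, the process $N_1$ is a symmetric random walk that takes a step with probability $\beta/n$.

\subsection{Outline of the proof}

For the fast phase we assign each disagreeing edge to the vertex that made it disagree. We then construct a Lyapunov function from these assignments and the sum of the squared degrees.

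For the slow phase we study the process only when it is close to being absorbed. A vertex that flips in a nearly split graph evolves almost autonomously, and causes some other vertices to flip before it settles. The mean offspring operator of this cascade decides whether the split graph is stable, and $\nu_c(p)$ is the supremum of the mean degrees of stable split graphs. The number of edges is conserved. So above $\nu_c(p)$ every split graph that the process can approach repels it, and we never need to know which one is approached. To carry this out over $n^3$ steps we need bounds on degrees and multiplicities, and we prove these for every $\beta>0$.

Linearising around the split state is the idea behind the non-rigorous active motif method of B\"ohme and Gross \cite{BG11}, who assume a degree distribution for the split graph. A single-vertex process similar to ours appears in the approximate master equation of \cite{BDZ15}. Deducing survival from repulsion by the absorbing set is the principle of persistence theory in population dynamics; see \cite{B18}.

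\textbf{Organisation of the paper:} \S~\ref{s:time} sets up notation and concentration estimates. The fast phase is treated in \S~\ref{s:fast}. Degrees and multiplicities are controlled in \S~\ref{s:apriori}. We define $\nu_c$ in \S~\ref{s:stab} and prove Theorem \ref{t:sharp} in \S~\ref{s:sharp}. In \S~\ref{s:bounds} we prove Theorem \ref{t:bounds} and deduce Theorem \ref{t:er}. Some remaining problems are listed in \S~\ref{s:open}.

\section{A time change and basic estimates}\label{s:time}

Fix $\beta>0$ and a $(\rho,p)$-admissible sequence, and put $\nu=\beta\rho$. Give every edge the \emph{weight} $h=\beta/n$. Let $A_{xy}$ be the total weight between $x$ and $y$, and let $A(x,B)=\sum_{y\in B}A_{xy}$. Let $d_x$ and $c_x$ be the weights of the disagreeing and the agreeing edges at $x$. From now on the \emph{degree} of $x$ is $k_x=d_x+c_x$. The mean degree is $\nu+o(1)$ at all times. Put $D=\sum_xd_x$, and note that each opinion class contributes $D/2$ to this sum.

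Let $(\cf_t)$ be the natural filtration. For an adapted process $\Phi$, a time $t<\tau$ and an interval $J=[t_0,t_1]\subset[0,\tau]$, set
\[
\cl\Phi(t)=\frac{D(t)}{h}\,\E[\Phi(t+1)-\Phi(t)\mid\cf_t],\qquad
\int_J\Phi=\sum_{t_0\le t<t_1}\frac{h}{D(t)}\Phi(t).
\]
Then $\Phi-\int\cl\Phi$ is a martingale. One computes $\cl$ as the generator of the chain in which $x$ flips at rate $d_x$ and each disagreeing edge is rewired at rate $1-h$ from each of its ends.

The \emph{length} of $J$ is $|J|=\beta(t_1-t_0)/n^2$, so that $\int_JD=n|J|$. We ignore the rounding of lengths to whole numbers of steps. The \emph{clock} of $x$ is $s_x(J)=\int_Jd_x$.

We write w.o.p.\ (with overwhelming probability) when the failure probability is smaller than every power of $n$. Such statements will be applied simultaneously to all vertices, edges and starting times $t_0\le n^4$.

Freedman's inequality \cite{F75} says that a martingale $(X_t)$ started at $0$, with increments bounded by $b$ and predictable quadratic variation $\langle X\rangle$, satisfies
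\[
\P[\exists t: |X_t|\ge u,\ \langle X\rangle_t\le v]\le2\exp\Big(-\frac{u^2}{2(v+bu)}\Big).
\]

\begin{lemma}\label{l:conc}
Let $T\le\tau$ be a stopping time such that $[t_0,T]$ has length $O(1)$. Suppose that in this interval $\Phi$ can change only by $O(1)$ in a relabelling step and by $O(1/n)$ in a rewiring step. Then w.o.p.
\[
\Big|\Phi(t)-\Phi(t_0)-\int_{[t_0,t]}\cl\Phi\Big|\le n^{2/3}\qquad\text{for all }t\in[t_0,T].
\]
\end{lemma}

\begin{proof}
There are $O(n^2)$ steps, each of conditional variance $O(1/n)$. Apply Freedman's inequality.
\end{proof}

In particular, w.o.p.\ $N_1$ changes by $o(n)$ in any interval of bounded length.

Fix a compact interval $I_0\subset(0,1)$ with $p$ in its interior. Let $T_0$ be the minimum of $\tau$, $n^4$ and the exit time of $N_1/n$ from $I_0$. There is $C_0=C_0(I_0)\ge1$ such that, before $T_0$ and given the root, each vertex is the target with probability at most $C_0/n$.

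\begin{lemma}\label{l:count}
Fix $\lambda>0$. W.o.p.\ the following hold for all $x,y\in V$, all $B\subset V$ and all intervals $J=[t_0,t_1]\subset[0,T_0]$.
\begin{enumerate}
\item[(a)] Suppose that $|J|\le\log^3n$ and $k_x(t_0)\le\log n$. The weight rewired with root $x$ during $J$ is $s_x(J)+o(1)$. The weight received by $x$ during $J$ equals $k_x(t_1)-k_x(t_0)+s_x(J)+o(1)$, and lies between $|J|/2-o(1)$ and $C_0|J|+o(1)$.
\item[(b)] The weight placed between $x$ and $B$ by moves in $J$ is at most
\[
\frac{e^\lambda C_0}{n}\sum_{z\in B}\big(s_x(J)+s_z(J)\big)+\frac\beta\lambda .
\]
\item[(c)] The number of edges placed between $x$ and $y$ by moves in $J$ is at most $O(s_x(J)+s_y(J))+\log^2n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $N$ be a counting process with compensator $\Lambda$. For every real $\theta$, the process $\exp(\theta N-(e^\theta-1)\Lambda)$ is a supermartingale. So $\theta N\le(e^\theta-1)\Lambda+u$ at all times, except with probability $e^{-u}$.

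The number of edges placed between $x$ and $B$ has $h\Lambda\le(C_0/n)\sum_{z\in B}(s_x+s_z)$. Taking $\theta=\lambda$, $u=n$ and a union bound over the $2^n$ sets $B$ gives (b). Taking $\theta=1$ and $u=\log^2n$ gives (c).

Taking $\theta=\pm n^{-1/3}$ and $u=n^{1/3}/\beta$ gives $h|N-\Lambda|\le n^{-1/3}(1+h\Lambda)$ w.o.p. For the edges received by $x$ we have
\[
(1-h)\big(|J|/2-s_x(J)/n\big)\le h\Lambda\le C_0|J| ,
\]
where the lower bound counts only roots that share the opinion of $x$. For the edges detached from $x$, and for the moves with root $x$, we have $h\Lambda=(1-h)s_x(J)$. The weight detached from $x$ is at most $k_x(t_0)$ plus the weight received, so $s_x(J)=O(\log^3n)$. All the errors are therefore $o(1)$, and (a) follows.
\end{proof}

\section{Fast polarization}\label{s:fast}

\begin{proposition}\label{p:fast}
Let $p=\frac12$. The process is fast if $\nu\le3/4$ in the rewire-to-random model, and if $\nu\le2$ in the rewire-to-same model.
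\end{proposition}

In this section $q=\frac12$ for the rewire-to-random model and $q=0$ for the rewire-to-same model. Thus $q$ is the limiting probability that a rewired edge still disagrees. Put $\alpha=2-q$, $\gamma=1-q$ and $\chi=0.3$. We first construct the function from which the Lyapunov function is built.

\begin{lemma}\label{l:H}
Let $b_0=1.51$ if $q=\frac12$, and $b_0=4.05$ if $q=0$. For every small $\eps>0$ there is a function $H(o,g)\ge0$ on $[0,\infty)^2$, with bounded first and second derivatives, such that
\begin{equation}\label{e:Hmono}
\partial_oH-\partial_gH\ge\chi,\qquad 0\le \partial_gH\le\chi(o+\eps),
\end{equation}
and $\sup\mathsf A+\sup\mathsf B\le-b_0$, where
\begin{align*}
\mathsf A(o,g)&=-\alpha\,\partial_oH+\gamma\,\partial_gH+H(g,o)-H(o,g)-o-g,\\
\mathsf B(o,g)&=q\,\partial_oH-(1+q)\,\partial_gH+H(g,o)-H(o,g)-o-g.
\end{align*}
\end{lemma}

\begin{proof}
It suffices to find a Lipschitz function $H$ that satisfies these inequalities almost everywhere, with $\eps=0$ and with a constant larger than $b_0$. We may then replace $H$ by $\E H(o+\eps U,g+\eps U')$, where $U,U'$ are i.i.d.\ with a smooth density supported in $[0,1]$.

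Let $t_1=\alpha\log(2\alpha/1.7)$ and $t_2=\frac73-q$. We have $t_1<0.86$ for $q=\frac12$ and $t_1<1.72$ for $q=0$, so in both cases $2.3\,t_1\le1.7\,t_2$. Put $\psi(t)=\min(t,t_2)$, and define
\[
\varphi(0)=0,\quad\varphi'(t)=\max\big(2\alpha e^{-t/\alpha},\,2-\chi\big)-(1-\gamma\chi),\quad
H(o,g)=\varphi(o)+\chi\psi(o)\psi(g).
\]
Since $\varphi'\ge1-q\chi=\chi(1+t_2)$, the inequalities \eqref{e:Hmono} hold. For $0<s<2\alpha$ let
\[
m(s)=\int_0^\infty(2\alpha e^{-t/\alpha}-s)_+\,dt=\alpha\Big(2\alpha-s-s\log\frac{2\alpha}s\Big).
\]
Integrating $\varphi'$ gives
\[
\varphi(g)-(1-q\chi)g\le m(2-\chi),\qquad \varphi(g)-g-\alpha\chi\psi(g)\le m(2+\chi).
\]
For the second inequality we used that its left side is nonincreasing for $g\ge t_2$. The first inequality shows that $\mathsf B\le q\varphi'(0)+m(2-\chi)$.

Next let $Q(o)=\alpha\varphi'(o)+\varphi(o)+(1-\gamma\chi)o$. This equals $\alpha\varphi'(0)$ on $[0,t_1]$ and has slope $2-\chi$ afterwards. We have
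\[
\mathsf A\le-Q(o)+\varphi(g)-g-\alpha\chi\psi'(o)\psi(g).
\]
For $o<t_2$ the right side is at most $-\alpha\varphi'(0)+m(2+\chi)$. For $o>t_2$ it is at most $-\alpha\varphi'(0)-1.7(t_2-t_1)+m(2-\chi)$. The latter bound is no larger than the former, because $m(2-\chi)-m(2+\chi)\le0.6\,t_1\le1.7(t_2-t_1)$.

Finally $\alpha-q=2\gamma$ and $\varphi'(0)=2\alpha-1+\gamma\chi$, so
\[
-\sup\mathsf A-\sup\mathsf B\ge\alpha\Big(1.7\log\frac{2\alpha}{1.7}+2.3\log\frac{2\alpha}{2.3}\Big)-2\gamma(1-0.3\gamma).
\]
The right side exceeds $1.514$ for $q=\frac12$ and $4.054$ for $q=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:fast}]
Let every disagreeing edge be \emph{owned} by one of its ends. The initial owners are arbitrary. A vertex that flips owns all the edges that thereby become disagreeing. An edge that disagrees after a move is owned by the root.

Let $o_x$ be the weight owned by $x$, and put $u_x=d_x-o_x$ and $g_x=k_x-o_x$. Then $\sum_xo_x=\sum_xu_x=D/2$. Define
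\[
\Phi=\sum_x\Big(\tfrac12k_x^2+H(o_x,g_x)\Big).
\]
We work in an interval starting at $0$ whose length is a large constant. W.o.p.\ in this interval $N_1/n=\frac12+o(1)$, and all degrees are $O(1)$ by Lemma \ref{l:count}(a). We stop the process if either property fails. There are three contributions to $\cl\Phi$.

\emph{Flips.} A flip of $x$ changes $(o_x,g_x)$ to $(g_x-u_x,o_x+u_x)$. At the other vertices it transfers a total weight $u_x$ from the first coordinate to the second. By \eqref{e:Hmono}, flips contribute at most
\[
\sum_xd_x\big(H(g_x,o_x)-H(o_x,g_x)\big)-2\chi\sum_xd_xu_x .
\]
By the Cauchy--Schwarz inequality, $2\chi\sum_xd_xu_x\ge2\chi\sum_xu_x^2\ge\chi D^2/2n$.

\emph{Moves, seen from the two old ends.} Up to an error $o(1)d_x$, these give $(o_x,g_x)$ the drift $o_x(-\alpha,\gamma)+u_x(q,-1-q)$.

\emph{Moves, seen from the target.} Each vertex receives weight at rate at most $(1+o(1))D/n$, and this weight is added to $g_x$. By \eqref{e:Hmono} the contribution is at most
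\[
(1+o(1))\frac Dn\sum_x\big(k_x+\chi o_x+\chi\eps\big)\le(\nu+\eps+o(1))D+\frac{\chi D^2}{2n}.
\]

The second order Taylor terms for moves total $O(hD)$. On adding the three contributions the terms in $D^2$ cancel, and we get
\[
\cl\Phi\le\sum_x\big(o_x\mathsf A(o_x,g_x)+u_x\mathsf B(o_x,g_x)\big)+(\nu+\eps+o(1))D
\le-\Big(\frac{b_0}2-\nu-\eps-o(1)\Big)D.
\]
For small $\eps$ this is at most $-D/250$. We have $\Phi\ge0$ and $\Phi(0)=O(n)$. By Lemma \ref{l:conc}, w.o.p.\ the interval $[0,\tau]$ has length at most $250\,\Phi(0)/n+1$.
\end{proof}

\section{Estimates for degrees and multiplicities}\label{s:apriori}

The results of this section hold for every $\beta>0$. Their constants depend on the initial state only through $\rho$, $M$ and $I_0$.

\begin{theorem}\label{t:apriori}
There is $K\ge1$ such that w.o.p.\ all degrees are at most $K$ up to time $T_0$. Moreover, for each $\eps>0$ there is $\eta>0$ such that w.o.p., at all times up to $T_0$,
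\begin{equation}\label{e:spread}
A(x,B)\le\eps\quad\text{for all $x\in V$ and all $B\subset V$ with }|B|\le\eta n.
\end{equation}
\end{theorem}

For a constant $K\ge\max(1,4\beta M)$, let $T_K$ be the minimum of $T_0$ and the first time at which some degree exceeds $K$. We start with single edges.

\begin{lemma}\label{l:mult}
W.o.p.\ all edge multiplicities are at most $\log^3n$ up to time $T_K$.
\end{lemma}

\begin{proof}
Follow an edge that joins $x$ and $y$ at a given time. Let $\phi=3K+1-1_{\{\sigma_x\ne\sigma_y\}}$ until the edge moves, and $\phi=0$ afterwards. Consider times before $T_K$ and before the move. If the edge agrees then $\cl\phi=-(d_x+d_y)$. If it disagrees then
\[
\cl\phi=d_x+d_y-6K(1-h)\le-(d_x+d_y).
\]
So from any state, the clock of $x$ advances by at most $3K+1$ in expectation before the move or $T_K$. By Markov's inequality and iteration, it advances by $j(6K+3)$ with probability at most $2^{-j}$.

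By Lemma \ref{l:count}(a), each clock advances by at least $\log^2n$ in any subinterval of $[0,T_K]$ of length $3\log^2n$. Hence w.o.p.\ every edge moves in every such interval. Parts (a) and (c) of Lemma \ref{l:count} now bound all multiplicities by $M+O(\log^2n)$.
\end{proof}

The next lemma expresses the fact that a vertex cannot keep agreeing with many neighbours that all keep flipping.

\begin{lemma}\label{l:cohort}
Fix $R\ge1$ and $0<\zeta\le1$, and let $J$ have length $8R/\zeta^2$. At the start of $J$ choose a set of edges at a vertex $x$, of total weight $w_0$. Call such an edge $xy$ a \emph{survivor} if it does not move during $J$ and $k_y\le R$ throughout $J$. W.o.p., if $J\subset[0,T_K]$, the survivors have weight at most $\zeta w_0+o(1)$.
\end{lemma}

\begin{proof}
Discard a chosen edge $xy$ as soon as it moves or $k_y>R$. Let $w_y$ be the remaining weight to $y$. Let $a$ and $b$ be the remaining weights to vertices of opinions $1$ and $0$, and put
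\[
w=a+b,\qquad P=(R+1)w^2-ab.
\]
The function $P$ is increasing in $a$ and $b$. So discards caused by large degrees only decrease $P$, and we leave them out of its increments.

A flip of a vertex $y$ of opinion $1$ changes $ab$ by $w_y(w-w_y)-2bw_y$, and symmetrically for opinion $0$. Since $d_y\le R$ whenever $w_y>0$, flips contribute at most $4Rab-\sum_yd_yw_y(w-w_y)$ to $\cl P$.

If $\sigma_x=0$, moves remove an edge from $a$ at rate $2(1-h)a/h$, and each removal lowers $P$ by at least $h(2R+1)b$. The case $\sigma_x=1$ is symmetric. For large $n$ we conclude that
\[
\cl P\le-\sum_yd_yw_y(w-w_y).
\]

By Lemma \ref{l:mult} we may stop the process when some $w_y$ exceeds $h\log^3n$. Flips then change $P$ by $O(n^{-1}\log^3n)$. A move changes $P$ by $O(h)$, and only if it is a move of an edge at $x$. The predictable quadratic variation over $J$ is thus $O(n^{-1}\log^6n+hs_x(J))$, and $s_x(J)=O(1)$ w.o.p. By Freedman's inequality the martingale part of $P$ is $o(1)$ w.o.p.

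Each product $w_y(w-w_y)$ is nonincreasing in time. By Lemma \ref{l:count}(a), $s_y(J)\ge|J|/2-R-o(1)$ for every $y$ with $w_y>0$ at the end of $J$. The final value of $w$ therefore satisfies
\[
(|J|/2-R)\,w^2\le(R+1)w_0^2+o(1).
\]
This proves the lemma, since $|J|/2-R\ge3R/\zeta^2$ and $R+1\le2R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:apriori}]
Let $\zeta>0$ be small, put $R=\zeta^{-3}$ and $L=8R/\zeta^2$, and let $K\ge L$. In this proof $C$ does not depend on $\zeta$ or $K$. We show that w.o.p.\ $k_x(t)<K$ for all $x$ and all $t\le T_K$, which gives the first assertion.

Let $J$ be the interval of length $128(K+1)$ that ends at $t$, or $[0,t]$ if that is shorter. The edges at $x$ that do not move in $J$ have weight at most $K/4+o(1)$. In the first case this is Lemma \ref{l:cohort} with parameters $K+1$ and $\frac14$. In the second case it holds because $k_x(0)\le\beta M\le K/4$.

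Cut $J$ into consecutive blocks $J_1,\dots,J_m$ of length $L$, of which the first may be shorter. Let $\mathcal C_j$ be the set of edges that moved in $J_j$ and are at $x$ at the end of $J_j$. By Lemma \ref{l:count}(a), its weight is at most $s_x(J_j)+C_0L+o(1)$.

For $j<m$, let $B_j$ be the set of vertices whose degree exceeds $R$ at some time in $J_{j+1}$. Place checkpoints in $J_{j+1}$ at spacing $R/3C_0$, beginning at its start. There are at most $C\zeta^{-2}$ of them. By Lemma \ref{l:count}(a), each vertex of $B_j$ has degree at least $R/2$ at some checkpoint. Since the mean degree is bounded, $|B_j|\le C\zeta^{-2}n/R=C\zeta n$.

Lemma \ref{l:count}(a) and the bound on the mean degree also give
\[
\sum_{y\in B_j}s_y(J_j)\le Cn+C_0L|B_j| .
\]
We apply Lemma \ref{l:count}(b) with $\lambda=1$; it holds for all sets at once, and so for $B_j$. As $\zeta L\ge1$, the edges of $\mathcal C_j$ that lead to $B_j$ have weight at most $C\zeta(s_x(J_j)+L)$. Any other edge of $\mathcal C_j$ that does not move in $J_{j+1}$ is a survivor in the sense of Lemma \ref{l:cohort}. So the edges of $\mathcal C_j$ that do not move in $J_{j+1}$ have weight at most $C\zeta(s_x(J_j)+L)$.

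Since $s_x(J)\le CK$ and $mL\le CK$, these weights sum to at most $C\zeta K$. Fix $\zeta$ so that this is at most $K/4$. Classifying the edges at $x$ by the time of their last move, we get
\[
k_x(t)\le K/2+s_x(J_m)+C_0L+1 .
\]
Lemma \ref{l:count}(a) also gives $k_x(t)\le K-s_x(J_m)+C_0L+1$. The average of the two bounds is $3K/4+C_0L+1$, which is less than $K$ once $K$ is large.

We turn to \eqref{e:spread}, and may assume that $\eps\le1$. By Lemma \ref{l:cohort} there is a constant $L'$ such that the edges at $x$ that have not moved for a length $L'$ have weight at most $\eps/3$. Edges between $x$ and $B$ that have never moved have weight at most $\beta M\eta$. By Lemma \ref{l:count}, the remaining edges between $x$ and $B$ have weight at most
\[
2e^\lambda C_0\eta\,(K+C_0L'+1)+\beta/\lambda .
\]
Take $\lambda=3\beta/\eps$, and then take $\eta$ small.
\end{proof}

\section{Stability of split states}\label{s:stab}

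This section does not involve $n$. Given a density $p$, let $q_\sigma$ be the limiting probability that a root of opinion $\sigma$ picks a target of the other opinion. Thus $(q_0,q_1)=(p,1-p)$ in the rewire-to-random model and $q_0=q_1=0$ in the rewire-to-same model.

\subsection{The single-vertex process}

Suppose that every vertex carries a nonnegative reward, with mean $\bar r_\sigma$ over the vertices of opinion $\sigma$. We follow one vertex while all other opinions are frozen. Its state is $\xi=(\sigma,d,c,w,v)$, where $w$ and $v$ are the analogues of $d$ and $c$ in which each edge is multiplied by the reward at its far end.

Formally, $\xi$ follows the flow
\begin{equation}\label{e:flow}
\dot d=-(2-q_\sigma)d,\quad \dot c=(1-q_\sigma)d,\quad
\dot w=-2w+q_\sigma\bar r_{1-\sigma}d,\quad \dot v=(1-q_\sigma)\bar r_\sigma d,
\end{equation}
and jumps at rate $d$ to $\xi^*=(1-\sigma,c,d,v,w)$. The sum $d+c$ decreases at rate $d$. Hence $\int_0^\infty d_t\,dt\le d_0+c_0$, there are finitely many jumps, and $d_t,w_t\to0$. For $\theta\in[0,1]$ put
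\[
\Gamma_\theta(\xi)=\E_\xi\int_0^\infty e^{-\theta t}w_t\,dt .
\]

\begin{lemma}\label{l:value}
Let $\bar r_0,\bar r_1\in[0,1]$. The function $\Gamma_\theta$ is jointly continuous in $\xi$ and the parameters $\theta,q,\bar r$. It is smooth in $(d,c,w,v)$, and its derivatives are bounded on bounded sets, uniformly in the parameters. It vanishes when $d=w=0$. If $\dot\Gamma_\theta$ denotes its derivative along \eqref{e:flow}, then
\begin{equation}\label{e:pde}
\dot\Gamma_\theta(\xi)+d\big(\Gamma_\theta(\xi^*)-\Gamma_\theta(\xi)\big)=\theta\Gamma_\theta(\xi)-w .
\end{equation}
\end{lemma}

\begin{proof}
Let $\xi_t$ denote the flow without jumps, and allow $d,c,w,v$ to be complex. Put
\[
F_0(\xi)=\int_0^\infty e^{-\theta t}w_t\,dt,\qquad
\mathcal TF(\xi)=\int_0^\infty e^{-\theta t}d_t\big(F(\xi_t^*)-F(\xi_t)\big)\,dt .
\]
Along the flow, $|d_t|+|c_t|\le|d|+|c|-\int_0^t|d_s|\,ds$, and the norm $|d|+|c|+|w|+|v|$ does not increase. By induction, on the ball of radius $R$ for this norm we have $|\mathcal T^jF_0|\le(2|d|+2|c|)^j\sup|F_0|/j!$, the supremum being over that ball.

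Each $\mathcal T^jF_0$ is a polynomial whose coefficients are continuous in the parameters. So $F=\sum_j\mathcal T^jF_0$ is entire and has the stated regularity. It vanishes when $d=w=0$, and differentiating $F=F_0+\mathcal TF$ along the flow gives \eqref{e:pde} for $F$. Dynkin's formula then shows that $F=\Gamma_\theta$.
\end{proof}

The function $\Gamma_0$ is linear in $(w,v,\bar r_0,\bar r_1)$ with nonnegative coefficients. Consider a vertex that has just flipped away from $\sigma$, and whose edges, of weight $k$, all lead to vertices of opinion $\sigma$ with average reward $\hat r$. We write its value as
\begin{equation}\label{e:lab}
\Gamma_0(1-\sigma,k,0,k\hat r,0)=\ell_\sigma(k)\hat r+a_\sigma(k)\bar r_\sigma+b_\sigma(k)\bar r_{1-\sigma}.
\end{equation}
The three coefficients are continuous. They are positive for $k>0$, because the process makes two jumps with positive probability. If all rewards are $1$ then $w_t=d_t$, so
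\begin{equation}\label{e:S}
\ell_\sigma(k)+a_\sigma(k)+b_\sigma(k)=\E\int_0^\infty d_t\,dt\le k .
\end{equation}

\subsection{The critical mean degree}

A \emph{profile} consists of two disjoint finite sets of types, one for each opinion $\sigma$. Each set carries a positive probability vector $\mu_\sigma$ and a nonnegative matrix $W$ with $\mu_\sigma(i)W_{ij}=\mu_\sigma(j)W_{ji}$. Diagonal entries are allowed. For a function $r$ on the types put
\[
k(i)=\sum_jW_{ij},\qquad k(i)\hat r(i)=\sum_jW_{ij}r(j),\qquad
\bar r_\sigma=\sum_i\mu_\sigma(i)r(i),\qquad \nu_\sigma=\sum_i\mu_\sigma(i)k(i).
\]
The \emph{mean degree} of the profile at density $p$ is $(1-p)\nu_0+p\nu_1$. For a type $i$ of opinion $\sigma$ and degree $k=k(i)$, define
\begin{equation}\label{e:K}
\ck r(i)=\ell_\sigma(k)\hat r(i)+a_\sigma(k)\bar r_\sigma+b_\sigma(k)\bar r_{1-\sigma}
+\frac{q_\sigma}2\big(r(i)+\bar r_{1-\sigma}\big).
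\end{equation}
This positive linear operator describes what follows when a vertex of type $i$ is chosen as the root. The first three terms account for a flip. The last accounts for a move after which the edge still disagrees.

\begin{definition}\label{d:nuc}
A profile is \emph{stable} at density $p$ if some $r>0$ satisfies $\ck r<r$ at every type. We let $\nu_c(p)$ be the supremum of the mean degrees of the profiles that are stable at density $p$.
\end{definition}

Above $\nu_c$ we need instability in a uniform form.

\begin{lemma}\label{l:unstable}
Let $K\ge1$, and let $I\subset(0,1)$ be compact with $\nu_c<\nu$ on $I$. There is $\kappa>0$ with the following property. Let $p$ be within distance $\kappa$ of $I$, and consider a profile with degrees at most $K$ and mean degree at least $\nu-\kappa$. Then there is a function $r$ with values in $[0,1]$ such that the set $U=\{r>0\}$ satisfies
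\[
\max_\sigma\mu_\sigma(U)\ge\kappa,\qquad \ck r\ge r+\kappa\ \text{ on }U.
\]
\end{lemma}

\begin{proof}
For degrees at most $K$ and $0\le r\le1$, both $\ck r$ and the mean degree are continuous in $p$, uniformly over profiles. By compactness it suffices to treat one $p\in I$, and profiles of mean degree at least a fixed $\nu'\in(\nu_c(p),\nu)$. Put $q_*=\max(q_0,q_1)<1$, and choose $\zeta>0$ with $(1-\zeta)\nu'-K\zeta>\nu_c(p)$.

Add to each class an isolated type $i_\sigma$ of mass $\zeta$, and multiply the other masses by $1-\zeta$. Primes on $\mu$, $\ck$ and $\bar g$ will refer to this diluted profile. For $0<\eps<1-q_*$, Brouwer's theorem gives a solution of $g=\min(1,\eps+\ck'g)$ with values in $[\eps,1]$. Let $S=\{g=1\}$, which contains neither $i_0$ nor $i_1$.

Set the rows of $W$ indexed by $S$ to zero. In every other row, move the entries in the columns of $S$ to the diagonal. Outside $S$ this keeps the degrees and does not increase $\hat g$. On $S$ the new operator applied to $g$ is at most $q_*<1$. So $g$ shows that the new profile is stable. Its mean degree is at least $(1-\zeta)\nu'-K\max_\sigma\mu'_\sigma(S)$, and therefore $\max_\sigma\mu'_\sigma(S)\ge\zeta$.

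Letting $\eps\to0$ along a subsequence, we obtain a solution of $g=\min(1,\ck'g)$ that equals $1$ on a set of mass at least $\zeta$ in some class $\sigma_*$. By \eqref{e:K}, $g(i_\sigma)=q_\sigma\bar g'_{1-\sigma}/(2-q_\sigma)\le q_*$, and this is the minimum of $g$ on its class. Hence
\[
\bar g_\sigma-\bar g'_\sigma=\zeta\big(\bar g_\sigma-g(i_\sigma)\big)
\]
is nonnegative for both classes, and at least $\zeta^2(1-q_*)$ for $\sigma_*$. On the original profile we therefore have
\[
\ck g(i)\ge g(i)+\zeta^2(1-q_*)\min\big(a_\sigma(k(i)),b_\sigma(k(i))\big).
\]

Let $k_0=(1-q_*)/2$. When $k(i)\ge k_0$, the last term is at least a constant $c>0$ that does not depend on the profile. Take $s=\min(\frac12,c/2K)$ and $r=(g-s)_+$. On $U$ we have
\[
\ck r-r\ge(\ck g-g)+s(1-\ck1),
\]
and $\ck1(i)\le k(i)+q_*$ by \eqref{e:S}. So $\ck r-r$ is at least $c/2$ where $k(i)\ge k_0$, and at least $sk_0$ where $k(i)<k_0$. Finally $\mu_{\sigma_*}(U)\ge\zeta$.
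\end{proof}

\section{The sharp threshold}\label{s:sharp}

\subsection{The drift near a split state}

Let $K$ be given by Theorem \ref{t:apriori}. Let $\eps>0$ be small, and let $\eta\le\eps$ be as in \eqref{e:spread}. In this subsection $C$ and the implied constants depend only on $K$, $I_0$ and $\beta$.

Fix a time $t_0<T_0$. The agreeing edges at time $t_0$ define a profile, whose types are the vertices and whose masses are uniform on each class. Let $\ck$ be its operator at density $N_1(t_0)/n$. Let $U\subset V$ and $r:V\to[0,1]$ be $\cf_{t_0}$-measurable, with $r=0$ outside $U$. For $t\ge t_0$ define
\[
Z_0=\{y:d_y(t_0)>\eps\},\quad Z=Z_0\cup\{\text{vertices that have flipped since }t_0\},\quad Y=(Z\setminus Z_0)\cap U.
\]
We call $t$ \emph{regular} if
\begin{itemize}
\item at both times $t_0$ and $t$, all degrees are at most $K$ and \eqref{e:spread} holds;
\item $|Z|\le\eta n$, and $k_y(t)\le k_y(t_0)+\eps$ for all $y$.
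\end{itemize}
Put
\[
w_x=\sum_{y\notin Z,\ \sigma_y\ne\sigma_x}A_{xy}r(y),\qquad
v_x=\sum_{y\notin Z,\ \sigma_y=\sigma_x}A_{xy}r(y),
\]
and, with the parameters $q$ and $\bar r$ frozen at time $t_0$,
\[
\Phi=\sum_{x\in Y}\Gamma_\theta(\sigma_x,d_x,c_x,w_x,v_x)+\frac1{2+\theta}\sum_{x\notin Z}w_x .
\]
While the degrees are bounded, Lemma \ref{l:value} shows that $0\le\Phi\le CD$ and that Lemma \ref{l:conc} applies to $\Phi$.

\begin{proposition}\label{p:drift}
There is a function $\omega$, depending only on $K$ and tending to $0$ as $\theta\to0$, such that for large $n$ and at regular times $t<T_0$,
\begin{equation}\label{e:lower}
\cl\Phi\ge\theta\Phi+\sum_{y\in U\setminus Z}d_y\big(\ck r(y)-r(y)-\omega(\theta)-C\eps\big)-C\eps|Y| .
\end{equation}
If $\theta=0$, $U=V$ and $Z_0=\emptyset$, then also
\begin{equation}\label{e:upper}
\cl\Phi\le\sum_{y\notin Z}d_y\big(\ck r(y)-r(y)\big)+C\eps D .
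\end{equation}
\end{proposition}

\begin{proof}
Let $y\notin Z$, and let $k(y)=c_y(t_0)$ and $\hat r(y)$ refer to the profile. An edge that agreed at time $t_0$ and joined $y$ to a vertex now outside $Z$ has agreed ever since, so it has not moved. Such edges have weight at least $k(y)-\eps$, while $k_y(t)\le k(y)+2\eps$. Therefore
\begin{equation}\label{e:passive}
w_y\le d_y\le3\eps,\qquad|c_y-k(y)|\le3\eps,\qquad|v_y-k(y)\hat r(y)|\le3\eps .
\end{equation}
Together with \eqref{e:spread}, this gives $D\le C\eps n$, and $\sum_yA_{xy}d_y\le C\eps$ for every $x$.

The opinion classes have changed only inside $Z$. So the target $z$ of a root of opinion $\sigma$ has the other opinion with probability $q_\sigma+O(\eps)$. It lies in $Z$ with probability $O(\eps)$, and
\[
\E\big[r(z)1_{\{z\notin Z,\,\sigma_z\ne\sigma\}}\big]=q_\sigma\bar r_{1-\sigma}+O(\eps),\qquad
\E\big[r(z)1_{\{z\notin Z,\,\sigma_z=\sigma\}}\big]=(1-q_\sigma)\bar r_\sigma+O(\eps).
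\]
Write $\mathcal E=\eps\min(|Y|,D)$. We divide $\cl\Phi$ into four parts.

\emph{1. Flips of $x\in Y$ and moves of its edges.} A flip of $x$ occurs at rate $d_x$ and replaces its state $\xi$ by $\xi^*$. Moves of its edges, apart from the event that $x$ is the target, change the state by $O(h)$ with drift \eqref{e:flow} up to $O(\eps d_x)$. By Taylor's formula and \eqref{e:pde}, the effect of these events on the term of $x$, summed over $x\in Y$, is
\[
\sum_{x\in Y}\big(\theta\Gamma_\theta(\sigma_x,d_x,c_x,w_x,v_x)-w_x\big)+O(\mathcal E).
\]

\emph{2. Other changes to the state of $x\in Y$.} A flip of $y$ changes it by $O(A_{xy})$. The sum $\sum_{x\in Y}\sum_yA_{xy}d_y$ is at most $C\eps|Y|$ by the above, and at most $\eps D$ by \eqref{e:spread}. Edges received by $Y$ contribute $O(|Y|D/n)$. This part is therefore $O(\mathcal E)$.

\emph{3. New members of $Y$.} A vertex $y\in U\setminus Z$ joins $Y$ at rate $d_y$. By \eqref{e:passive}, it adds
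\[
\Gamma_\theta\big(1-\sigma_y,k(y),0,k(y)\hat r(y),0\big)+O(\eps)
\]
to $\Phi$.

\emph{4. The second sum in $\Phi$.} The quantity $F=\sum_{x\notin Z}w_x$ is the sum of $h(r(y)+r(z))$ over the disagreeing edges $yz$ with both ends outside $Z$. In particular $F\le\sum_{y\in U\setminus Z}d_y$. By \eqref{e:passive}, each such edge is removed from the sum at rate $2+O(\eps)$, through a move or a flip. This contributes
\[
\frac{\theta F}{2+\theta}-F+O(\eps F).
\]
Edges enter the sum only through moves with a root $y\notin Z$. Each such $y$ contributes the nonnegative amount
\[
d_y\Big(\frac{q_{\sigma_y}}{2+\theta}\big(r(y)+\bar r_{1-\sigma_y}\big)+O(\eps)\Big).
\]

For $y\in U\setminus Z$, the amounts in parts 3 and 4 add up to $d_y\ck r(y)$, with an error of at most $d_y(\omega(\theta)+C\eps)$. Here we use \eqref{e:lab}, \eqref{e:K} and continuity in $\theta$, and we may take $\omega(0)=0$. Finally,
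\[
\sum_{x\in Y}w_x+F\le\sum_{x\in V}w_x=\sum_{y\in U\setminus Z}d_yr(y),
\]
with equality when $Y=Z$. Adding the four parts gives both inequalities.
\end{proof}

\subsection{Above the threshold}

\begin{proof}[Proof of Theorem \ref{t:sharp}(i)]
Choose $I_0$ with $I$ in its interior. Take $K$ from Theorem \ref{t:apriori}, and then $\kappa$ from Lemma \ref{l:unstable}, so small that the $\kappa$-neighbourhood of $I$ lies in $I_0$. Let $T_1$ be the minimum of $T_0$ and the exit time of $N_1/n$ from this neighbourhood. Put $c_1=\frac\kappa4\operatorname{dist}(I_0,\{0,1\})$ and $C_1=2K+4$. We choose the remaining constants in the following order, with $C$ as in \eqref{e:lower}.
\begin{itemize}
\item $\theta\in(0,1]$ satisfies $\omega(\theta)\le\kappa/4$.
\item $\eps>0$ satisfies $C\eps\le\theta\kappa/4$.
\item $\eta\le\min(\eps,2c_1)$ is as in \eqref{e:spread}.
\item $\delta\in(0,1)$ satisfies $C_1\delta\le\kappa/2$, $C_1\delta/\eps+2\delta\le\eta$, $2C_0\delta\le\eps$, and $D(0)>C_1\delta n$ for large $n$.
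\item $\delta_*\in(0,\delta)$ is sufficiently small.
\end{itemize}
We claim that w.o.p.\ $D(t)\ge\delta_*n$ for all $t\le T_1$.

The claim implies the theorem. Indeed, it gives $T_1<\tau$. Continue the random walk $N_1$ beyond $\tau$. By Donsker's theorem, its exit time from the neighbourhood, divided by $n^3$, converges in law to a positive and finite limit. With high probability $T_1$ equals this exit time, and both assertions follow.

Suppose that $t_1\le T_1$ is the first time with $D(t_1)<\delta_*n$. Each estimate below is proved w.o.p.\ for a deterministic starting time $t_0$. The process is stopped after length $\delta$, at $T_1$, at the first irregular time, or when $D$ falls below $\delta_*n$, whichever comes first. A union bound then lets us use a value of $t_0$ that depends on $t_1$.

\emph{Step 1: the process has been close to a split state.} While the degrees are at most $K$ we have $\cl D\ge-(2K+2)D$; regularity is not needed here. By Lemma \ref{l:conc}, $D\le C_1\delta n$ at all times within length $\delta$ before $t_1$. Since $D(0)>C_1\delta n$, there is a time $t_0>0$ for which $J=[t_0,t_1]$ has length $\delta$.

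The profile at time $t_0$ has mean degree $\nu+o(1)-D(t_0)/n\ge\nu-\kappa$. Take $r$ and $U$ from Lemma \ref{l:unstable}. We have $|Z_0|\le C_1\delta n/\eps$, and w.o.p.\ there are at most $2\delta n$ flips in $J$. By Lemma \ref{l:count}(a) and Theorem \ref{t:apriori}, w.o.p.\ all times in $J$ are regular.

\emph{Step 2: few vertices of $U$ have flipped.} Let $\Psi=\Phi-\frac\kappa2|Y|$. Since $\cl|Y|=\sum_{y\in U\setminus Z}d_y$, inequality \eqref{e:lower} gives
\[
\cl\Psi\ge\theta\Phi-C\eps|Y|\ge\theta\Psi .
\]
Also $\Psi(t_0)\ge0$. By Lemma \ref{l:conc}, the negative part of $\Psi$ satisfies $\Psi^-(t)\le n^{2/3}+\theta\int_{[t_0,t]}\Psi^-$ on $J$. We have $\int_J1\le\delta/\delta_*$, because $D\ge\delta_*n$ before $t_1$. Gronwall's inequality gives $\Psi(t_1)\ge-o(n)$, and hence
\begin{equation}\label{e:fewflips}
|Y(t_1)|\le\frac{C}{\kappa}D(t_1)+o(n).
\end{equation}

\emph{Step 3: the activity in $J$ must have reached $U$.} Choose $\sigma$ with $\mu_\sigma(U)\ge\kappa$. Let $S$ be the set of vertices in $U\setminus Z$ with opinion $\sigma$. Then $|S|\ge2c_1n$ throughout $J$. Let $\lambda=c_1\delta/4$ and put
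\[
m_x=A(x,S),\qquad X=\sum_{y\in S}d_y=\sum_{x:\,\sigma_x\ne\sigma}m_x,\qquad
\Theta=\sum_x\lambda\big(1-e^{-m_x/\lambda}\big).
\]

A flip of a vertex $x$ of opinion $\sigma$ adds $m_x$ to $X$, and also subtracts $d_x$ if $x\in S$. A flip of any other $x$ subtracts $m_x$. Moves decrease $X$ at rate at most $2X$. Thus
\[
\cl X\ge\sum_{x:\,\sigma_x=\sigma}d_xm_x-(2K+2)X .
\]

The numbers $m_x$ decrease only when a disagreeing edge at $S$ moves or a vertex of $S$ flips. Their total rate of decrease is at most $(K+2)X$. A move whose root $x$ has opinion $\sigma$ increases $m_x$ by $h$ with probability at least $(|S|-1)/n$. Using $e^{-s}\ge1-s$, we get for large $n$
\[
\cl\Theta\ge c_1\sum_{x:\,\sigma_x=\sigma}d_x\Big(1-\frac{m_x}\lambda\Big)-(K+2)X .
\]

Finally $\cl|Y|\ge X$. As $\lambda,c_1\le1$, the three inequalities combine to
\[
\cl\Big(\Theta+\frac{c_1}\lambda X+\frac{3K+4}\lambda|Y|\Big)\ge c_1\sum_{x:\,\sigma_x=\sigma}d_x=\frac{c_1}2D .
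\]
Apply Lemma \ref{l:conc} on $J$. The right side integrates to $2\lambda n$, while $0\le\Theta\le\lambda n$ and $X\le D$. This yields
\[
(3K+4)\big(D(t_1)+|Y(t_1)|\big)\ge\lambda^2n-o(n).
\]
With \eqref{e:fewflips} we obtain $D(t_1)\ge c_2n-o(n)$, where $c_2>0$ does not depend on $\delta_*$. This is a contradiction once $\delta_*<c_2$.
\end{proof}

\subsection{Below the threshold}

\begin{proof}[Proof of Theorem \ref{t:sharp}(ii)]
Take a stable profile of mean degree larger than $\nu$. Choose $0<r\le1$ and $\kappa>0$ with $\ck r\le r-2\kappa$.

We may split every type, in one fixed proportion, into an isolated copy and a copy that retains its row of $W$. Give both copies the old value of $r$. This leaves $\bar r_0$ and $\bar r_1$ unchanged, so it preserves $\ck r\le r-2\kappa$. Given a small $\zeta>0$, we use this operation to make the mean degree equal to $\nu-2p(1-p)\beta\zeta$.

Write $p_1=p$ and $p_0=1-p$. Represent each type $i$ of opinion $\sigma$ by $(p_\sigma\mu_\sigma(i)+o(1))n$ vertices, and place edges independently as follows. Between two vertices of opinion $\sigma$ and types $i,j$, the number of edges takes two consecutive integer values and has mean $W_{ij}/(\beta p_\sigma\mu_\sigma(j))$. This mean is symmetric in $i$ and $j$. Two vertices of different opinions are joined with probability $\zeta$.

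By Hoeffding's inequality we can fix a realisation in which the weight from each vertex to each type is within $o(1)$ of its mean. This sequence is $(\rho,p)$-admissible, with a constant $M$ that does not depend on $\zeta$. For large $n$ it has $d_y(0)\le\beta\zeta$ for all $y$, and its profile satisfies $\ck r\le r-\kappa$.

Apply Proposition \ref{p:drift} with $t_0=0$, $\theta=0$ and $U=V$. If $\beta\zeta\le\eps$ then $Z_0=\emptyset$. At regular times,
\[
\cl\sum_{x\in Z}k_x\le K\sum_{y\notin Z}d_y-(1-h)\sum_{x\in Z}d_x+C_0\eta D .
\]
Let $\lambda=\kappa/2K$ and $\Psi=\Phi+\lambda\sum_{x\in Z}k_x$. By \eqref{e:upper}, we can fix $\eps$ so small that $\cl\Psi\le-\lambda D/2$ at regular times. As in Step 1 above, there is $\delta>0$ such that w.o.p.\ all times up to $\tau$ within length $\delta$ of $0$ are regular. None of $K,\eps,\eta,\delta$ depends on $\zeta$.

By Lemma \ref{l:conc}, w.o.p.\ the process can last for length $\delta$ only if
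\[
0\le\Psi(0)-\lambda\delta n/2+o(n).
\]
Since $\Psi(0)\le D(0)\le\beta\zeta n$, this fails when $\zeta$ is small. So $\tau\le\delta n^2/\beta$ w.o.p., and the sequence is fast.
\end{proof}

\section{Bounds on the critical mean degree}\label{s:bounds}

Until the proof of Theorem \ref{t:bounds} we assume that $q_0=q_1=q\in\{0,\frac12\}$. This covers the rewire-to-same model at every $p$ and the rewire-to-random model at $p=\frac12$. We drop the subscripts from $\ell,a,b$, and again write $\alpha=2-q$ and $\gamma=1-q$.

\subsection{Estimates for the coefficients}

\begin{lemma}\label{l:coef}
Let $z=k/(2\alpha+k)$. Then $\ell(k)\ge\alpha z$ and $b(k)\ge\gamma z^2$. If $q=\frac12$, then also $a(k)\ge z(1-z)/2$.
\end{lemma}

\begin{proof}
Consider the process in \eqref{e:lab}. Say that it is in phase 1 when its opinion is $1-\sigma$, and in phase 2 otherwise. Put $(A,B)=(d,c)$ in phase 1 and $(A,B)=(c,d)$ in phase 2, so that jumps do not change $(A,B)$. The process starts in phase 1 at $(k,0)$. It ends either in phase 1 with $A\to0$, or in phase 2 with $B\to0$.

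A prime denotes the derivative along the flow divided by $d$. Thus $(A,B)'=(-\alpha,\gamma)$ in phase 1 and $(A,B)'=(\gamma,-\alpha)$ in phase 2. Let
\[
N=2\alpha+A+2B,\qquad z=A/N,\qquad y=2B/N,\qquad u=2\alpha/N,
\]
so that $z+y+u=1$. Then
\begin{align*}
\text{phase 1:}&\quad N'=-q, && Nz'=qz-\alpha, && Ny'=2\gamma+qy;\\
\text{phase 2:}&\quad N'=-\alpha-1, && Nz'=\gamma+(\alpha+1)z, && Ny'=(\alpha+1)y-2\alpha .
\end{align*}
Below, a function with subscript $j$ is used and differentiated in phase $j$.

\emph{The bound on $b$.} Taking $\bar r_{1-\sigma}=1$ and $\hat r=\bar r_\sigma=0$ shows that $b(k)$ is the expected integral of $d$ over phase 2. Let
\[
Q_1=\gamma z^2+Bz,\qquad Q_2=Bz+\tfrac\alpha2y(1-z).
\]
In phase 1 we have $z'\ge-u/2$, so
\[
Q_1'+Q_2-Q_1\ge-\gamma zu+\gamma z+\tfrac y2(qz-\alpha)+\tfrac\alpha2y(1-z)-\gamma z^2=0.
\]
In phase 2 we have $z'\ge0$, $y'\ge-u$ and $B\ge\alpha y/2$. These give $Q_2'\ge-\alpha z-\frac\alpha2u(1-z)$, so
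\[
Q_2'+Q_1-Q_2+1\ge(1-z)(1-\gamma z)-\tfrac\alpha2(1-z)^2\ge0 .
\]
Since $Q_1=0$ at $A=0$ and $Q_2=0$ at $B=0$, Dynkin's formula gives $b(k)\ge Q_1(k,0)=\gamma z^2$.

\emph{The bounds on $\ell$ and $a$.} Take $\bar r_{1-\sigma}=0$. Let $X=w$ in phase 1 and $X=v$ in phase 2. The value \eqref{e:lab} is the expected integral of $X$ over phase 1. We have $\dot X=-2X+q\bar r_\sigma A$ in phase 1 and $\dot X=\gamma\bar r_\sigma B$ in phase 2. Use the test function $XG_j+\bar r_\sigma P_j$, where
\[
G_1=\frac{\alpha+B}N=\frac{1-z}2,\qquad G_2=\frac BN=\frac y2 .
\]
If $q=0$ we take $P_1=P_2=0$, and if $q=\frac12$ we take
\[
P_1=\frac{z(1-z)}2+\frac{zy}4,\qquad P_2=\frac{zy}2 .
\]
The test function tends to $0$ along the process. By Dynkin's formula it is a lower bound for the value, provided that the following four quantities are nonnegative:
\begin{gather*}
1-2G_1+A(G_1'+G_2-G_1),\qquad G_2'+G_1-G_2,\\
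P_1'+P_2-P_1+qG_1,\qquad P_2'+P_1-P_2+\gamma G_2 .
\end{gather*}
The first two equal $qzG_1$ and $(\alpha+1)G_2/N$. The last two are clearly nonnegative if $q=0$. If $q=\frac12$, then $1/N=u/3$, and they equal
\[
\frac{z(1-z)^2}6+\frac{y(3-2z)(u+2y)}{24}\qquad\text{and}\qquad\frac{uy(1+10z)}{12}+\frac{y(1+z)}4 .
\]
At the starting point $kG_1=\alpha z$, and $P_1=z(1-z)/2$ if $q=\frac12$. This proves the lemma.
\end{proof}

\begin{lemma}\label{l:Supper}
Let $S(k)=\ell(k)+a(k)+b(k)$. Then $S(0.88)<\frac12$ if $q=\frac12$, and $S(2.6)<1$ if $q=0$.
\end{lemma}

\begin{proof}
For a polynomial $F(d,c)$ that vanishes at $d=0$, put
\[
\mathcal R=1-\alpha\,\partial_dF+\gamma\,\partial_cF+F(c,d)-F(d,c).
\]
By \eqref{e:S} and Dynkin's formula, $S(k)=F(k,0)+\E\int_0^\infty\mathcal R(d_t,c_t)\,d_t\,dt$. The sum $d+c$ decreases at rate $d$. So a bound $\mathcal R\le C(d+c)^j$ with $C\ge0$ implies $S(k)\le F(k,0)+Ck^{j+1}/(j+1)$.

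For $q=\frac12$ take
\[
F=\frac{2d}3+\frac{4d(3c-d)}{27}+\frac{8d(8d^2-9cd-27c^2)}{2187}.
\]
Then $2187\,\mathcal R=64(c^3-d^3)+144cd(c-d)\le64(c+d)^3$, which gives $S(0.88)<0.497$. For $q=0$ take
\[
F=\frac d2+\frac{d(4c-d)}{16}+\frac{d(d^2-2cd-4c^2)}{128}+\frac{d(96c^3+168c^2d-8cd^2-25d^3)}{24576}.
\]
Then $24576\,\mathcal R=25(d^4-c^4)+104cd(d^2-c^2)\le26(c+d)^4$, which gives $S(2.6)<0.994$.
\end{proof}

\subsection{Comparison with regular profiles}

The next lemma bounds the mean degree of a class as though all its degrees were equal. The use of logarithms against a stationary measure follows the Donsker--Varadhan approach to principal eigenvalues \cite{DV75}.

\begin{lemma}\label{l:avg}
Consider one class of a profile, with $\nu_\sigma>0$. Let $z(i)=k(i)/(2\alpha+k(i))$ and $z_0=\nu_\sigma/(2\alpha+\nu_\sigma)$. Let $\lambda\in[0,1]$, and let $B(z)=B_0+B_1z$ with $B_0,B_1\ge0$ not both zero. Suppose that $f>0$ satisfies
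\[
(1/z+\lambda)f\ge2(1+\lambda z)\hat f+B(z)
\]
at every type of positive degree. Then $(1/z_0-2)(1+\lambda z_0)\bar f_\sigma\ge B(z_0)$.
\end{lemma}

\begin{proof}
Let $\pi(i)=\mu_\sigma(i)k(i)/\nu_\sigma$. This measure is stationary for the matrix $W_{ij}/k(i)$, so $\E_\pi\hat f=\E_\pi f$ and $\E_\pi\log\hat f\ge\E_\pi\log f$. Since $1/z=1+2\alpha/k$,
\[
\E_\pi[1/z]\le1/z_0,\qquad \E_\pi[f/z]\le\E_\pi f+(1/z_0-1)\bar f_\sigma .
\]
The functions $\log z$, $\log(1+\lambda z)$ and $\log B(z)$ are convex and nonincreasing in $1/z$. Their means under $\pi$ are therefore at least their values at $z_0$.

Let $F=\exp\E_\pi\log f$. Divide the hypothesis by $f$, take expectations, and bound the arithmetic means on the right by geometric means. This gives
\[
\Delta:=(1/z_0-2)(1+\lambda z_0)=1/z_0+\lambda-2(1+\lambda z_0)\ge B(z_0)/F>0 .
\]
Doing the same without dividing by $f$ gives
\[
(1/z_0-1)\bar f_\sigma\ge(1-\lambda)\E_\pi f+2\lambda z_0F+B(z_0)\ge(1-\lambda+2\lambda z_0+\Delta)\frac{B(z_0)}\Delta .
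\]
The last bracket equals $1/z_0-1$.
\end{proof}

\subsection{Completing the proofs}

\begin{proof}[Proof of Theorem \ref{t:bounds}]
For the lower bounds, take one type of degree $k$ in each class. Then $\ck1=S(k)+q$, which by Lemma \ref{l:Supper} is less than $1$ at the stated values of $k$. For the upper bounds, fix a profile and a function $r>0$ with $\ck r<r$.

\emph{Rewire-to-same.} Here $\alpha=2$, and Lemma \ref{l:coef} gives $r\ge2z\hat r+z^2\bar r_{1-\sigma}$. Lemma \ref{l:avg}, with $\lambda=0$ and $B(z)=\bar r_{1-\sigma}z$, gives
\[
(16-\nu_\sigma^2)\,\bar r_\sigma\ge\nu_\sigma^2\,\bar r_{1-\sigma}.
\]
This also holds if $\nu_\sigma=0$. So $\nu_\sigma^2\le16\bar r_\sigma/(\bar r_0+\bar r_1)$, and $\nu_0^2+\nu_1^2\le16$. The bound on $\nu_c(p)$ follows from the Cauchy--Schwarz inequality.

\emph{Rewire-to-random, $p=\frac12$.} Fix $\sigma$, and scale $r$ so that $\bar r_\sigma=1+s$ and $\bar r_{1-\sigma}=1-s$. By \eqref{e:K}, the function $f=(3r-\bar r_{1-\sigma})/2$ is positive on class $\sigma$. Its mean is $1+2s$. Applying this to both classes shows that $|s|<\frac12$. Substituting Lemma \ref{l:coef}, with $\alpha=\frac32$, into $\ck r<r$ gives
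\begin{equation}\label{e:f}
f\ge2z\hat f+2z(1-sz).
\end{equation}
We show that $\nu_\sigma\le1+\frac32s$. The other class has $-s$ in place of $s$, so this gives $\nu_0+\nu_1\le2$, as required. We may assume that $\nu_\sigma>0$.

If $s\le0$, apply Lemma \ref{l:avg} with $\lambda=0$ and $B(z)=2-2sz$. Its conclusion simplifies to $(\nu_\sigma+1)^2\le4+6s$, and $4+6s\le(2+\frac32s)^2$.

If $s>0$, let $\lambda=s/(1-s)<1$. Then $(1+\lambda z)(1-sz)=1+\lambda sz(1-z)\ge1$. Multiplying \eqref{e:f} by $1/z+\lambda$ gives the hypothesis of Lemma \ref{l:avg} with $B=2$. Hence
\[
(3-\nu_\sigma)\Big(\frac1{\nu_\sigma}+\frac\lambda{3+\nu_\sigma}\Big)\ge\frac2{1+2s}.
\]
This forces $\nu_\sigma<3$, and the left side is decreasing on $(0,3)$. At $\nu_\sigma=1+\frac32s$, the right side exceeds the left by
\[
\frac{3s^2(7-12s)}{(1+2s)(2+3s)(1-s)(8+3s)}>0 .
\]
So $\nu_\sigma<1+\frac32s$.

\emph{Rewire-to-random, general $p$.} The process in \eqref{e:lab} jumps at rate at most $k$, and $w_t\ge w_0e^{-2t}$ until its first jump. So $\ell_\sigma(k)\ge k/(2+k)$, and $\ck r<r$ implies
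\[
(1-q_\sigma/2)(2+k)\ge k\hat r/r .
\]
By the symmetry of $\mu_\sigma(i)W_{ij}$ and the inequality $t+1/t\ge2$, the right side has mean at least $\nu_\sigma$ under $\mu_\sigma$. Thus $(1-q_\sigma/2)(2+\nu_\sigma)\ge\nu_\sigma$, which gives $\nu_\sigma\le4/q_\sigma\le4/\min(p,1-p)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:er}]
By Hoeffding's inequality and the Borel--Cantelli lemma, the sequence of initial states is almost surely $(\frac12,\frac12)$-admissible. We condition on it, so that $\nu=\beta/2$. Part (i) is Proposition \ref{p:fast}. Part (ii) follows from Theorem \ref{t:sharp}(i) and the upper bounds on $\nu_c(\frac12)$. For part (iii), apply Theorem \ref{t:sharp}(i) with $I=[\eps,1-\eps]$. On this interval Theorem \ref{t:bounds} gives $\nu_c\le4/\eps$ for the rewire-to-random model and $\nu_c<4$ for the rewire-to-same model.
\end{proof}

\section{Open Questions}\label{s:open}

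\begin{itemize}
\item \textbf{Does $G(n,\frac12)$ have a single critical point?} If it does, the point lies in $[3/2,2]$ for the rewire-to-random model and in $[4,4\sqrt2]$ for the rewire-to-same model. It is at most $2\nu_c(\frac12)$. The inequality may be strict, since the dynamics need not approach the most stable split graphs. We know of no monotonicity in $\beta$ for a fixed initial graph.

\item \textbf{Are regular profiles extremal at $p=\frac12$?} This holds for the lower bounds on the coefficients in Lemma \ref{l:coef}. If it holds for the true coefficients, then $\nu_c(\frac12)$ is a root of $S(k)=1-q$.

\item \textbf{Is $\nu_c$ also the threshold on sparser graphs?} Its definition makes sense whenever the mean degree diverges. Our proof uses density through \eqref{e:spread}, which fails when the mean degree is $o(n)$.
\end{itemize}

\end{document}
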